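\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Elementary proofs for purely infinite rings]{Elementary proofs for non-simple purely infinite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two principal theorems of Aranda Pino, Goodearl, Perera and Siles Molina on purely infinite rings. The first says that matrix rings over an s-unital purely infinite exchange ring are properly purely infinite. The second characterizes the purely infinite Leavitt path algebras of row-finite graphs by seven equivalent conditions. Our proof of the second starts from the defining relations and uses no refinement monoids, groupoids or classification of ideals. The method also applies to tensor products with non-simple Leavitt path algebras.
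\end{abstract}

\maketitle

\section*{Introduction}

Pure infiniteness entered ring theory from the theory of C$^*$-algebras in two stages. Ara, Goodearl and Pardo \cite{AGP} treated simple rings. Aranda Pino, Goodearl, Perera and Siles Molina \cite{AGPS}, guided by the work of Kirchberg and R\o rdam \cite{KR}, then removed simplicity. They were led to two notions, \emph{purely infinite} and \emph{properly purely infinite}, and showed that these agree in two important cases. For s-unital exchange rings this is \cite[Theorem 5.7]{AGPS}, which also settles the passage to matrices. For Leavitt path algebras it is part of their main result \cite[Theorem 7.4]{AGPS}, which also expresses pure infiniteness in terms of the graph, as Hong and Szyma\'nski \cite{HS} had done for graph C$^*$-algebras. See \cite[Section 3.8]{AAS} for a textbook account. Our references to \cite{AGPS} follow the numbering of the arXiv version of June 2008.

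The original proof of the first theorem reduces successively to corners, to semiprimitive rings and to irreducible rings. The proof of the second needs much more. It uses the refinement property and the ideal lattice of the monoid $V(L_K(E))$, a theorem on decompositions $u=2x+3y$ in refinement monoids, the semiprimitivity of $L_K(E)$, and descriptions of its ideals and prime ideals under Condition~(K). Larki \cite[Theorems 3.4 and 4.2]{Lar} later gave a simpler route to the equivalence of the ring-theoretic conditions, which extends to higher-rank graphs. It assumes strong aperiodicity, the analogue of Condition~(K), from the outset. It also relies on the groupoid model, the classification of ideals, and the general criteria of \cite{AGPS}.

Here both theorems are proved in full without these tools. The only result we quote is that s-unital exchange rings have local units, and it is not needed for Leavitt path algebras.

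Section 1 recalls the comparison relation and proves the two facts about it that we take from \cite{KR,AGPS}. In Section 2 we show that a nonzero idempotent $p$ of a purely infinite ring with local units is properly infinite exactly when it lies in the ideal generated by the square-zero elements of $pRp$. The point is that $z^2=0$ forces $1-zr$ to generate the unit ideal, whatever $r$ is. The exchange property is then needed only to lift one idempotent (Theorem~\ref{exchange}). We have not seen this criterion elsewhere, although square-zero elements play a related part for C$^*$-algebras through Glimm's lemma; compare \cite[Section 4]{KR}.

Section 3 deals with Leavitt path algebras (Theorem~\ref{main}), and uses only Lemma~\ref{quotient} from Section~2. If the graph condition fails, a corner of a quotient is commutative or locally finite-dimensional, which rules out all the ring-theoretic conditions at once. If it holds, any element outside an ideal $J$ can be multiplied, in $L_K(E)$ itself, into a properly infinite vertex outside $J$. This is a version of the familiar reduction to a vertex \cite[Proposition 6]{AA}, \cite[Lemma 7.7]{AGPS}, arranged so that neither $J$ nor the quotient has to be identified. In Section 4 we run the same argument with coefficients. This gives the tensor product theorem that is announced in the introduction of \cite{AGPS} and proved in \cite[Theorem 7.9]{AGPS} for simple $L_K(E)$.

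\section{Preliminaries}

\begin{definitions}
A ring $R$ is \emph{s-unital} if $x\in Rx\cap xR$ for all $x\in R$. \emph{All rings below are s-unital.} It is well known that every finite set $F=\{x_1,\dots,x_n\}\subseteq R$ then has a two-sided unit. Indeed, working in the unitization, choose $u_1,\dots,u_n\in R$ successively with $(1-u_i)\cdots(1-u_1)x_i=0$. This gives $l\in 1+R$ with $lF=0$. Likewise $Fr=0$ for some $r\in 1+R$, and $1-rl\in R$ is a unit for $F$. In computations we write $1$ for a unit for the elements involved.

We say that $R$ has \emph{local units} if each finite subset lies in $pRp$ for some idempotent $p$. It is an \emph{exchange ring} if to each $c\in R$ correspond $r,r'\in R$ and an idempotent $f$ with $f=cr=c+r'-cr'$. By \cite[Lemma 2.2]{GP}, an exchange ring that is s-unital has local units.
\end{definitions}

\begin{definitions}
For square matrices $a,b$ over $R$, let $a\oplus b$ be their block diagonal sum, and write $a\precsim b$ if $a=xby$ for some rectangular matrices $x,y$ over $R$. An element $a$ is \emph{properly infinite} if $a\neq0$ and $a\oplus a\precsim a$. Following \cite{AGPS}, we call $R$ \emph{properly purely infinite} if all its nonzero elements are properly infinite. We call it \emph{purely infinite} if it has no division ring as a quotient and $b\precsim a$ whenever $a\in R$ and $b\in RaR$. Both properties clearly pass to quotients.

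An idempotent $p$ is \emph{infinite} if $ts=p\neq st$ for some $s,t\in pRp$. On idempotents, $\precsim$ is Murray--von Neumann subequivalence. Thus a properly infinite idempotent is infinite, and if $e\precsim p$ are idempotents with $e$ infinite, then $p$ is infinite.
\end{definitions}

The relation $\precsim$ is reflexive and transitive, respects $\oplus$, and is unaffected by permuting blocks or adding zero blocks. For matrices $a,b$ of equal size and orthogonal idempotents $e,f$, we have
\begin{equation}\label{rules}
\begin{aligned}
a\pm b&=\mat{1&1}(a\oplus b)\mat{1\\ \pm1}\precsim a\oplus b,\\
e\oplus f&=\mat{e\\ f}(e+f)\mat{e&f}\precsim e+f.
\end{aligned}
\end{equation}
For $a\in R$, put
\[
\K(a)=\{b\in R\mid a\oplus b\precsim a\}.
\]
A nonzero element $a$ is properly infinite precisely when $a\in\K(a)$. This device comes from \cite[Section 3]{KR}, and the next lemma is a condensed form of \cite[Lemmas 2.5 and 3.8]{AGPS}.

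\begin{lemma}\label{absorb}
Let $a\in R$.
\begin{enumerate}[{\rm (i)}]
\item $\K(a)$ is an ideal of $R$.
\item If $e\in R$ is an idempotent and $e\precsim a$, then $\K(e)\subseteq\K(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $0\in\K(a)$. If $b,c\in\K(a)$, then $a\oplus(b-c)\precsim a\oplus b\oplus c\precsim a\oplus c\precsim a$. Moreover, $rb\precsim b$ and $br\precsim b$ for all $r\in R$.

(ii) Write $e=xay$ with $x=ex$ and $y=ye$, and put $c=a-ayxa$. Then
\[
a=(ay)e(xa)+c\qquad\text{and}\qquad e\oplus c=\mat{x\\ 1-ayx}a\mat{y&1-yxa}.
\]
Hence $a\precsim e\oplus c\precsim a$. For $b\in\K(e)$ we get $a\oplus b\precsim e\oplus b\oplus c\precsim e\oplus c\precsim a$.
\end{proof}

\section{Matrices over purely infinite exchange rings}

The absence of division ring quotients will be used only through the following lemma. The use of two orthogonal copies of an idempotent in its proof is as in \cite[Lemma 5.1]{AGPS} and \cite[Lemma 4.1]{Lar}.

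\begin{lemma}\label{quotient}
Let $R$ be a purely infinite ring with local units, $I$ an ideal, and $p\notin I$ an idempotent. There is an ideal $P\supseteq I$ such that the image $\overline p$ of $p$ in $R/P$ is infinite (in particular, nonzero) and $\overline p\precsim a$ for all nonzero $a\in R/P$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, choose $P\supseteq I$ maximal among the ideals not containing $p$. We work in the purely infinite ring $S=R/P$ and omit bars. Every nonzero ideal of $S$ contains $p$, so $p\precsim a$ for all $a\ne0$.

Suppose that $p$ is an identity element for $S$. Since $S$ is not a division ring, it has a nonzero noninvertible element $a$. Write $xay=p$. If $p$ were not infinite, we would have $ayx=p=yxa$, contrary to the choice of $a$.

Otherwise, local units provide a nonzero idempotent $g$ orthogonal to $p$. Write $p=xgy$. Then $q=gypxg\in SpS$ is an idempotent orthogonal to $p$, and $p=xqy$. Since $p+q\in SpS$, we obtain $p\oplus p\precsim p\oplus q\precsim p+q\precsim p$. So $p$ is again infinite.
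\end{proof}

\begin{proposition}\label{squarezero}
Let $R$ be a purely infinite ring with local units. A nonzero idempotent $p$ is properly infinite if and only if it belongs to the ideal of $R$ generated by $\{z\in pRp\mid z^2=0\}$.
\end{proposition}

\begin{proof}
If $p$ is properly infinite, there are $s_1,s_2,t_1,t_2\in pRp$ with $t_is_j=\delta_{ij}p$. Then $z=s_1t_2$ has square zero and $p=t_1zs_2$.

Conversely, suppose that $p$ belongs to the stated ideal but $p\notin\K(p)$. Take $P\supseteq\K(p)$ as in Lemma~\ref{quotient}, and write $\equiv$ for congruence modulo $P$. Some $z\in pRp$ with $z^2=0$ lies outside $P$, so $xzy\equiv p$ for some $x,y\in pRp$. Put
\[
b=p-zyx.
\]
Then $xb\equiv0$. On the other hand $zb=z$, so $p=b+zbyx\in RbR$. Therefore $p=ubv$ for some $u,v\in pRp$. Now $g=bvu$ is an idempotent of $pRp$ with $p=ug(bv)$, whence
\[
p\oplus(p-g)\precsim g\oplus(p-g)\precsim p.
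\]
Thus $p-g\in\K(p)\subseteq P$, and $x\equiv xg=xbvu\equiv0$. This contradicts $xzy\equiv p\not\equiv0$.
\end{proof}

The passage from idempotents to matrices is the usual one (compare \cite[Lemma 5.3]{AGPS}).

\begin{lemma}\label{matrices}
If $p$ is a properly infinite idempotent of a purely infinite ring $R$, then $a\oplus a\precsim a$ for all $n$ and all $a\in\MM_n(pRp)$.
\end{lemma}

\begin{proof}
Let $p_n$ be the block sum of $n$ copies of $p$. Since $p_n\oplus p_n\precsim p$, there are rows $s_1,s_2$ and columns $t_1,t_2$ of length $n$ with $t_is_j=\delta_{ij}p_n$. Consider the elements $b=s_1at_1$ and $c=s_1at_1+s_2at_2$ of $R$. We have $c=b+(s_2t_1)b(s_1t_2)\in RbR$, and so
\[
a\oplus a=\mat{t_1\\ t_2}c\mat{s_1&s_2}\precsim c\precsim b\precsim a. \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 5.7]{AGPS}}]\label{exchange}
If an s-unital exchange ring $R$ is purely infinite, then all the rings $\MM_n(R)$, $n\ge1$, are properly purely infinite.
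\end{theorem}

\begin{proof}
Since $R$ has local units, Lemma~\ref{matrices} reduces us to showing that each nonzero idempotent $p$ is properly infinite. Suppose that $p$ is not. By Proposition~\ref{squarezero}, we may apply Lemma~\ref{quotient} to obtain an ideal $P$ containing all square-zero elements of $pRp$. As $\overline p$ is infinite, some $c\in pRp$ satisfies $c^2\equiv c$ and $c\not\equiv0,p$ modulo $P$.

Choose an idempotent $f=cr=c+r'-cr'$. Multiplying the two expressions on the left by $c$ gives $f\equiv cf\equiv c$. Since $pf=f$, the element $e=fp$ is an idempotent of $pRp$, and $e\equiv c$. Neither $e$ nor $p-e$ lies in $P$, so $\overline p\precsim\overline e$ and $\overline p\precsim\overline p-\overline e$. Hence
\[
p=p^2\in ReR(p-e)R+P.
\]
But $eR(p-e)$ consists of square-zero elements of $pRp$. Thus $p\in P$, a contradiction.
\end{proof}

\begin{remark}
For unital $R$ it suffices to treat $p=1$, and then $P$ is a maximal ideal. So the conclusion holds for every unital purely infinite ring in which idempotents lift modulo maximal ideals. In particular, the refinement hypothesis of \cite[Corollary 6.11]{AGPS} can be dropped for unital rings.
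\end{remark}

\section{Purely infinite Leavitt path algebras}

Fix a field $K$ and a directed graph $E=(E^0,E^1,r,s)$ that is \emph{row-finite}, meaning that each vertex emits finitely many edges. No countability assumption is needed.

\begin{definitions}
Paths $e_1\cdots e_n$ satisfy $r(e_i)=s(e_{i+1})$, and vertices count as paths of length zero. We write $v\ge w$, and say that $v$ \emph{connects to} $w$, if there is a path from $v$ to $w$. A \emph{sink} is a vertex emitting no edge. Call a path \emph{complete} if it is infinite ($e_1e_2\cdots$) or ends at a sink.

A path $e_1\cdots e_n$ from $v$ to $v$, with $n\ge1$, is a \emph{closed simple path} at $v$ if $s(e_i)\ne v$ for $i>1$. These paths form the set $CSP(v)$. Such a path is a \emph{cycle} if the $s(e_i)$ are distinct. An \emph{exit} for it is an edge $f$ with $s(f)=s(e_i)$ and $f\ne e_i$ for some $i$. \emph{Condition} (K) says that $|CSP(v)|\neq1$ for all $v$.

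A set $H\subseteq E^0$ is \emph{hereditary} if $s(e)\in H$ implies $r(e)\in H$. It is \emph{saturated} if it contains each non-sink all of whose outgoing edges end in $H$. A \emph{maximal tail} is a nonempty set $M\subseteq E^0$, with hereditary saturated complement, in which any two vertices connect to a common vertex of $M$. A path is \emph{in} $M$ if all its vertices are, and an exit $f$ is \emph{in} $M$ if $r(f)\in M$.

The \emph{Leavitt path algebra} $L=L_K(E)$ is the $K$-algebra generated by pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
\begin{gather*}
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),\\
v=\sum_{s(e)=v}ee^*\quad\text{if $v$ is not a sink}.
\end{gather*}
We put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$.
\end{definitions}

For finite paths $\mu,\nu$, the relations give
\begin{equation}\label{product}
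\mu^*\nu=\begin{cases}\kappa&\text{if $\nu=\mu\kappa$ for a path $\kappa$},\\ \kappa^*&\text{if $\mu=\nu\kappa$ for a path $\kappa$},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
Hence $L$ is spanned by the elements $\mu\nu^*$ with $r(\mu)=r(\nu)$, and finite sums of distinct vertices are local units. The constructions in the next lemma are standard; see \cite{HS} for maximal tails and \cite{Chen} for the representation.

\begin{lemma}\label{tails}
Let $H\subseteq E^0$ be hereditary and saturated.
\begin{enumerate}[{\rm (i)}]
\item If $\xi$ is a complete path, the set $T(\xi)$ of vertices that connect to a vertex of $\xi$ is a maximal tail.
\item Each vertex outside $H$ lies in a maximal tail disjoint from $H$.
\item There is a quotient of $L$ in which the vertices that vanish are exactly those of $H$. In particular, all vertices are nonzero in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
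(i) The complement of $T(\xi)$ is clearly hereditary. It is saturated because each non-sink in $T(\xi)$ emits an edge of $\xi$ or the first edge of a path leading to $\xi$. Any two vertices of $T(\xi)$ connect to a common vertex far enough along $\xi$.

(ii) By saturation, each non-sink outside $H$ emits an edge ending outside $H$. So each $v\notin H$ is the source of a complete path $\xi$ avoiding $H$. Then $v\in T(\xi)$, and $T(\xi)\cap H=\emptyset$ since $H$ is hereditary.

(iii) Take the vector space whose basis is the set of complete paths avoiding $H$. Let a vertex $v$ fix the paths with source $v$. Let $e$ send $\xi$ to $e\xi$ when $s(\xi)=r(e)$, and let $e^*$ send $e\xi$ to $\xi$. Each generator kills all other basis vectors. Here $e\xi$ avoids $H$ by heredity, and the defining relations are immediate. The vertices of $H$ act as zero, and by the proof of (ii) the others do not. The image of $L$ is the required quotient.
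\end{proof}

The next lemma uses a non-overlapping word, a device that goes back to Cuntz \cite{Cun}.

\begin{lemma}\label{separate}
Let $w$ be a vertex with $|CSP(w)|\ge2$. Then $w$ is properly infinite. Moreover, given distinct paths $q_1,\dots,q_m$ ending at $w$, there is a path $\gamma$ from $w$ to $w$ such that $(q_i\gamma)^*(q_j\gamma)=\delta_{ij}w$ for all $i,j$.
\end{lemma}

\begin{proof}
Take $\alpha\ne\beta$ in $CSP(w)$. Neither is an initial segment of the other, so
\begin{equation}\label{double}
w\oplus w=\mat{\alpha^*\\ \beta^*}w\mat{\alpha&\beta}.
\end{equation}
Put $\gamma=\alpha^N\beta$, where $N$ exceeds the lengths of all the $q_i$. For $i\ne j$, the product $q_i^*q_j$ is $0$, $\kappa$ or $\kappa^*$, where $\kappa$ is a path from $w$ to $w$ of length between $1$ and $N$. Cutting at the visits to $w$ factors any path from $w$ to $w$ uniquely into closed simple paths. The $(N+1)$st factor of $\kappa\gamma$ is $\alpha$, while that of $\gamma$ is $\beta$. By \eqref{product}, $\gamma^*\kappa\gamma=0=\gamma^*\kappa^*\gamma$. The case $i=j$ is clear.
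\end{proof}

\begin{proposition}\label{reduction}
Assume that $E$ satisfies Condition {\rm(K)} and that, for each maximal tail $M$, all vertices of $M$ connect to cycles in $M$.
\begin{enumerate}[{\rm (i)}]
\item If $H$ is hereditary and saturated, each vertex $v\notin H$ connects to a vertex $w\notin H$ with $|CSP(w)|\ge2$.
\item If $J$ is an ideal of $L$ and $x\in L\setminus J$, there is a properly infinite vertex $w\notin J$ with $w\precsim x$ in $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{tails}(ii), $v$ connects to a cycle avoiding $H$. By Condition~(K), any vertex $w$ of this cycle will do.

(ii) Taking $H=\emptyset$ in (i) shows that $E$ has no sinks. So, for any $n$, each vertex is the sum of the $\mu\mu^*$ over the paths $\mu$ of length $n$ that start there. Hence $x$ is a finite sum of terms $x\mu\mu^*$ with $\mu$ of length $n$, and $x\mu\notin J$ for one such $\mu$. Express $x$ as a linear combination of elements $\sigma\rho^*$, and take $n$ at least the length of every $\rho$ that occurs. Then \eqref{product} gives
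\[
x\mu=\lambda_1p_1+\dots+\lambda_mp_m,
\]
where $m\geq1$, the $\lambda_i\in K$ are nonzero, and the $p_i$ are distinct paths ending at $r(\mu)$.

The set $H=E^0\cap J$ is hereditary and saturated, since $r(e)=e^*s(e)e$ and $v=\sum_{s(e)=v}e\,r(e)\,e^*$ for non-sinks $v$. Also $r(\mu)\notin H$, since $x\mu\notin J$. By (i), there is a path $\nu$ from $r(\mu)$ to a vertex $w\notin J$ with $|CSP(w)|\ge2$. Apply Lemma~\ref{separate} to the paths $q_i=p_i\nu$. It shows that $w$ is properly infinite and that
\[
(p_1\nu\gamma)^*\,x\,(\mu\nu\gamma)=\lambda_1w. \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 7.4]{AGPS}}]\label{main}
For a row-finite graph $E$ and $L=L_K(E)$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item In each quotient of $L$, all nonzero right ideals contain infinite idempotents.
\item In each quotient of $L$, all nonzero left ideals contain infinite idempotents.
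\item $L$ is properly purely infinite.
\item $L$ is purely infinite.
\item All vertices of $E$ are properly infinite in $L$.
\item For each maximal tail $M$, all cycles in $M$ have exits in $M$, and all vertices of $M$ connect to cycles in $M$.
\item Condition {\rm(K)} holds and, for each maximal tail $M$, all vertices of $M$ connect to cycles in $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(vi) $\Rightarrow$ (vii). Suppose that $CSP(v)\ne\emptyset$. A shortest member $c=e_1\cdots e_n$ of $CSP(v)$ is a cycle, so it has an exit $f$ in the maximal tail $T(ccc\cdots)$. Thus $s(f)=s(e_i)$ and $f\neq e_i$ for some $i$, and $r(f)\ge v$. If $\rho$ is a shortest path from $r(f)$ to $v$, then $e_1\cdots e_{i-1}f\rho$ is a second member of $CSP(v)$.

\smallskip
(vii) $\Rightarrow$ (i) and (ii). Let $J$ be an ideal and $x\notin J$. Take $w$ as in Proposition~\ref{reduction}(ii), and write $w=axb$ with $a=wa$ and $b=bw$. Then $xba\in xL$ and $bax\in Lx$ are idempotents equivalent to $w$. The image of $w$ in $L/J$ is nonzero, hence properly infinite. So the images of these two idempotents are infinite.

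\smallskip
(vii) $\Rightarrow$ (iii). Suppose that $x\notin\K(x)$. Proposition~\ref{reduction}(ii), with $J=\K(x)$, gives a properly infinite vertex $w\precsim x$ outside $\K(x)$. But $w\in\K(w)\subseteq\K(x)$ by Lemma~\ref{absorb}, a contradiction.

\smallskip
(iii) $\Rightarrow$ (iv) and (v). Vertices are nonzero, so (v) holds. If $b\in LaL$, then \eqref{rules} gives $b\precsim a\oplus\dots\oplus a\precsim a$. No quotient is a division ring, since $1\oplus1\precsim1$ fails over a division ring by comparison of ranks.

\smallskip
Each of (i), (ii), (iv), (v) $\Rightarrow$ (vi). Suppose that (vi) fails for a maximal tail $M$. By Lemma~\ref{tails}(iii), there is a quotient $Q$ of $L$ whose nonzero vertices are exactly those of $M$. We compute in $Q$. For $v\in M$, the corner $vQv$ is spanned by the $\mu\nu^*$, where $\mu,\nu$ are paths in $M$ that start at $v$ and have the same range. There are two cases.

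First, let $c$ be a cycle in $M$, based at $v$, with no exit in $M$. Then $ee^*=s(e)$ for each edge $e$ of $c$. Two paths $\mu,\nu$ as above have the form $c^k\rho$ and $c^l\rho$, with $k,l\geq 0$ and $\rho$ a proper initial segment of $c$. So $\mu\nu^*=c^k(c^*)^l$. Since $cc^*=v=c^*c$, the algebra $vQv$ is commutative.

Second, let $v\in M$ connect to no cycle in $M$. The edges occurring in finitely many of the spanning elements form a finite graph without cycles. Only finitely many paths from $v$ can be built from these edges. By \eqref{product}, the corresponding $\mu\nu^*$ span a finite-dimensional subalgebra containing $v$. So $vQv$ is locally finite-dimensional.

In both cases, one-sided inverses are two-sided in every quotient of $vQv$. Thus $v$ is nonzero in $Q$, and is not infinite in $Q$ or in any quotient of $Q$. This contradicts (v). It contradicts (i) and (ii), since every idempotent $g$ in $vQ$ or $Qv$ satisfies $g\precsim v$. It contradicts (iv) by Lemma~\ref{quotient}.
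\end{proof}

\begin{remark}
In the second case, the argument in the arXiv version of \cite{AGPS} identifies the corner with $K$. It can be larger: if $E$ consists of two edges from $v$ to a sink, then $vLv\cong\MM_2(K)$. This is why we use local finite-dimensionality.
\end{remark}

\section{Tensor products}

Because Proposition~\ref{reduction} requires no description of the ideal $J$, its proof adapts to coefficients in an algebra. The last step below is the argument of \cite[Lemma 2.8]{AGPS}.

\begin{theorem}\label{tensor}
Let $E$ be a row-finite graph with $L=L_K(E)$ purely infinite. Let $A$ be an s-unital $K$-algebra such that, in each quotient of $A$, all nonzero right ideals contain nonzero idempotents. Then $R=A\otimes_KL$ is properly purely infinite.
\end{theorem}

\begin{proof}
The ring $R$ is s-unital, and by Theorem~\ref{main} the hypotheses of Proposition~\ref{reduction} hold. Suppose that some $x\in R$ lies outside $J=\K(x)$. Write $x$ as a sum of elementary tensors, and let $u\in A$ be a unit for their left factors. As in the proof of Proposition~\ref{reduction}(ii), there is a path $\mu$ with
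\[
x(u\otimes\mu)=a_1\otimes p_1+\dots+a_m\otimes p_m\notin J,
\]
where the $p_i$ are distinct paths ending at $r(\mu)$ and $ua_i=a_i=a_iu$. We may assume that $a_1\otimes p_1\notin J$. The set $H=\{v\in E^0\mid a_1\otimes v\in J\}$ does not contain $r(\mu)$. It is hereditary and saturated, as one sees by multiplying by the elements $u\otimes e$ and $u\otimes e^*$. Proposition~\ref{reduction}(i) and Lemma~\ref{separate} now give a vertex $w\notin H$ with $|CSP(w)|\ge2$, and paths $\nu,\gamma$, such that
\[
\bigl(u\otimes(p_1\nu\gamma)^*\bigr)\,x\,(u\otimes\mu\nu\gamma)=a_1\otimes w.
\]

The ideal $I=\{a\in A\mid a\otimes w\in J\}$ does not contain $a_1$. By hypothesis, some $f\in a_1A$ is a nonzero idempotent modulo $I$. Then $g=f\otimes w$ satisfies $g\precsim a_1\otimes w\precsim x$ and is a nonzero idempotent modulo $J$. Tensoring each factor in \eqref{double} with $f$ shows that $g$ is properly infinite modulo $J$. By Lemma~\ref{absorb}(ii), applied in $R/J$, there are a column $y$ and a row $y'$ over $R$ with
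\[
x\oplus g=yxy'+(z_{ij}),\qquad z_{ij}\in J=\K(x).
\]
Split $(z_{ij})$ into four matrices with one entry each. Then \eqref{rules} gives
\[
x\oplus g\precsim x\oplus z_{11}\oplus z_{12}\oplus z_{21}\oplus z_{22}\precsim x.
\]
Hence $g\in J$, a contradiction.
\end{proof}

\end{document}
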